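\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\res}{{\upharpoonright}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{Computable Categoricity for Algebraic Fields\\ via Chains of Cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Miller and Shlapentokh showed that, for a computable algebraic field with a
splitting algorithm, computable categoricity, relative computable
categoricity, and decidability of the orbit relation are all equivalent.
We give a short, self-contained proof, in which the field is replaced by a
descending chain of permutation groups and its copies by descending chains
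of cosets.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Two computable structures may be isomorphic although no algorithm produces
an isomorphism between them. A computable structure is called
\emph{computably categorical} when this never happens for its computable
copies. It is \emph{relatively computably categorical} when each of its
copies, computable or not, can serve as an oracle for computing an
isomorphism onto that copy. The second property implies the first, and
Goncharov \cite{G75} obtained the converse for structures whose
$\forall\exists$-diagram is decidable.

For fields the subject begins with Fr\"ohlich and Shepherdson \cite{FS56}.
Ershov \cite{E77} found an algebraic field which is not computably
categorical, and Miller \cite{M09} studied the Turing degrees needed to
compute isomorphisms between algebraic fields. Miller and Shlapentokh
\cite{MS15} then settled the case of an algebraic field with a splitting
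algorithm: both kinds of categoricity hold exactly when one can decide
whether two given elements lie in the same orbit of the automorphism group.
With Hirschfeldt and Kramer, they showed in \cite{HKMS15} that, without the
splitting algorithm, this condition is neither necessary nor sufficient for
computable categoricity.

Our purpose is to simplify the proof of the Miller--Shlapentokh theorem.
The original proof, the only one known to us, works with a tower of finitely
generated subfields and needs a good deal of effective field theory to
handle them. We work instead with finite \emph{sets} of roots, and do not
close them under the field operations. The permutations which respect sums
and products within these sets form a chain of groups
$G_0\supseteq G_1\supseteq\cdots$, whose intersection is the automorphism
group. Any nested sequence of cosets of these groups determines a copy of
the field, and the points of its intersection are the isomorphisms onto that
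copy. Each direction of the theorem then comes down to one calculation with
cosets.

Three ideas are retained from \cite{MS15}: passing from elements to tuples
by a primitive element, looking ahead to recognize the finite maps which
extend to isomorphisms, and extracting a decision procedure from a
diagonalization which fails. The diagonalization, in which each index is
attacked at most once, follows the pattern of Friedberg's splitting theorem
\cite{F58}. Viewing the copies of a structure as its translates under a
permutation group is standard in descriptive set theory, and Melnikov and
Montalb\'an \cite{MM18} have treated computable categoricity in those terms.
No result of these papers is assumed below.

Section \ref{sec:background} fixes the terminology. Section
\ref{sec:cosets} introduces the chain of groups, and Section
\ref{sec:orbits} the orbit relation. The theorem is proven in Section
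\ref{sec:main}. The last two sections record some consequences and compare
the argument with the original.

\section{Background on Computable Fields}
\label{sec:background}

We write $\varphi_0,\varphi_1,\ldots$ for the partial computable functions,
and $\varphi_{e,s}$ for the restriction of $\varphi_e$ to those inputs
$x\leq s$ on which it halts within $s$ steps. To \emph{list} a finite set
means to output all its members and then halt. If $C$ is a set of functions
on $\omega$ and $U\subseteq\omega$, we put
$$C\res U=\{g\res U: g\in C\}.$$

Everything we prove is trivial for finite fields, so our fields will have
domain $\omega$. Such a field is \emph{computable} if its addition and
multiplication are. It is \emph{algebraic} if it is algebraic over its
prime subfield $Q$, which may have any characteristic. A computable field
$F$ has a \emph{splitting algorithm} if reducibility in $F[X]$ is decidable.
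A \emph{copy} of $F$ is any field $E\cong F$ with domain $\omega$, and an
$E$-oracle supplies the operations of $E$.

From now on, $F$ is a computable algebraic field with a splitting algorithm,
and $G=\Aut(F)$.

\section{Coset Chains for Fields}
\label{sec:cosets}

Let $p_0,p_1,\ldots$ be a computable enumeration of the polynomials in
$\Z[X]$ whose image in $F[X]$ is nonzero. For each copy $E$ of $F$, set
$$A_s(E)=\{x\in E:(\exists i<s)~p_i(x)=0\},$$
and write $A_s$ for $A_s(F)$. These sets are finite, they increase with
$s$, and their union is $E$. Every isomorphism $F\to E$ maps $A_s$ onto
$A_s(E)$.

\begin{lemma}
\label{lemma:roots}
With an $E$-oracle we can list $A_s(E)$, uniformly in $s$.
\end{lemma}
\begin{proof}
In $F[X]$ we can factor $p_i$ into irreducibles, by searching for a proper
factorization whenever the splitting algorithm says there is one. The
linear factors give the roots, so we can list $A_s$. Then search $E$ until
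$|A_s|$ elements of $A_s(E)$ have appeared.
\end{proof}

\begin{defn}
\label{defn:chain}
For a copy $E$ of $F$, let $I_s(E)$ be the set of bijections $k:F\to E$ such
that
\begin{enumerate}
\item[(i)] $k(A_t)=A_t(E)$ for every $t$; and
\item[(ii)] for all $x,y,z\in A_s$,
$$x+y=z\iff k(x)+k(y)=k(z),\qquad xy=z\iff k(x)k(y)=k(z).$$
\end{enumerate}
We write $G_s$ for $I_s(F)$.
\end{defn}

Each $G_s$ is a group, since its members map $A_s$ onto itself, and
$$G_0\supseteq G_1\supseteq G_2\supseteq\cdots,\qquad\bigcap_s G_s=G.$$
For instance, if $F=\Q(\sqrt[4]{2})$, $p_0=X^2-2$ and $p_1=X^4-2$, then
$G_1$ can interchange $\pm\sqrt2$. The group $G_2$ cannot, because only one
of the two has a square root in $A_2$.

As $A_0=\emptyset$, the group $G_0$ is the direct product of the symmetric
groups on the finite sets $A_{t+1}-A_t$. It is therefore \emph{compact}: a
descending sequence of nonempty subsets of $G_0$, each defined by a
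condition on finitely many values, has nonempty intersection. (This is
K\"onig's Lemma.)

\begin{lemma}
\label{lemma:approx}
Let $U\subseteq F$ be finite.
\begin{enumerate}
\item[(a)] For all sufficiently large $s$, we have $G_s\res U=G\res U$.
\item[(b)] With an oracle for a copy $E$, we can list $I_s(E)\res U$,
uniformly in $s$ and $U$. In particular, we can list $G_s\res U$ with no
oracle.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The finite sets $G_s\res U$ decrease and contain $G\res U$. If $\sigma$
lies in all of them, then by compactness the sets
$\{g\in G_s:g\res U=\sigma\}$ have a common member, so $\sigma\in G\res U$.

(b) Take $t\geq s$ with $U\subseteq A_t$. By inspection, find the
bijections $A_t\to A_t(E)$ which satisfy (ii), and satisfy (i) for the
indices up to $t$. Each extends to a member of $I_s(E)$, because
$|A_u|=|A_u(E)|$ for all $u$. Now restrict them to $U$.
\end{proof}

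By a \emph{coset} of $G_s$ we mean a left coset $C=hG_s$ with $h\in G_0$.
Whether an element of $G_0$ lies in $C$ depends only on its restriction to
$A_s$. So we code $C$ by the finite set $C\res A_s$, which is a left coset
of $G_s\res A_s$ in the finite group $G_0\res A_s$. From $s$ and this code
we can list $C\res U$ for any finite $U$, by inspection as in (b). We can
also list the cosets of $G_{s+1}$ into which $C$ is partitioned, and we call
these the \emph{children} of $C$.

\begin{lemma}
\label{lemma:copy}
Let $C_0\supseteq C_1\supseteq\cdots$ be a computable sequence, with each
$C_s$ a coset of $G_s$. Then there is a computable copy $E$ of $F$ such
that $\bigcap_sC_s$ is the set of all isomorphisms from $F$ onto $E$.
\end{lemma}
\begin{proof}
Compactness gives some $h\in\bigcap_sC_s$, so that $C_s=hG_s$ for all $s$.
Let $E$ be the field on $\omega$ for which $h:F\to E$ is an isomorphism.
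The isomorphisms from $F$ onto $E$ form the set $hG=\bigcap_sC_s$.

To decide whether $x+y=z$ in $E$, find $s$ with $x,y,z\in A_s$, and take any
$\sigma\in C_s\res A_s$. On $A_s$ we have $\sigma^{-1}=g^{-1}h^{-1}$ for
some $g\in G_s$. Hence $x+y=z$ in $E$ iff
$\sigma^{-1}(x)+\sigma^{-1}(y)=\sigma^{-1}(z)$ in $F$. The same holds for
products. Both operations of $E$ thus have computable graphs, and so are
computable.
\end{proof}

\section{Orbits of Elements and of Tuples}
\label{sec:orbits}

\begin{defn}
The \emph{orbit relation} of $F$ is
$B_F=\{\langle a,g(a)\rangle:a\in F,~g\in G\}$. The \emph{full orbit
relation} is defined likewise, with finite tuples of any length in place of
the element $a$.
\end{defn}

The next lemma is a version of \cite[Lemma 6.2]{MS15}. It uses the
classical Theorem of the Primitive Element: a finite separable extension is
generated by a single element \cite[Theorem V.4.6]{L02}.

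\begin{lemma}
\label{lemma:orbits}
The orbit relation, the full orbit relation, and the function
$U\mapsto G\res U$ on finite sets all have the same Turing degree.
\end{lemma}
\begin{proof}
Clearly the third computes the second, and the second computes the first.
Suppose we have a $B_F$-oracle and are given $U$. Prime fields are perfect,
so there are $c\in F$ and polynomials $q_x\in Q[X]$ with $x=q_x(c)$ for all
$x\in U$. Find these by search, and find $t$ with $c\in A_t$. The orbit of
$c$ lies within $A_t$, so the oracle lets us list it. Then $G\res U$
consists of the maps $x\mapsto q_x(c')$, for $c'$ in this orbit.
\end{proof}

\section{The Criterion for Categoricity}
\label{sec:main}

\begin{thm}[Miller \& Shlapentokh \cite{MS15}]
\label{thm:main}
For a computable algebraic field $F$ with a splitting algorithm, the
following are equivalent.
\begin{enumerate}
\item[(1)] $F$ is computably categorical.
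\item[(2)] The orbit relation of $F$ is computable.
\item[(3)] The full orbit relation of $F$ is computable.
\item[(4)] $F$ is relatively computably categorical.
\end{enumerate}
\end{thm}
\begin{proof}
Lemma \ref{lemma:orbits} gives (2)$\Leftrightarrow$(3), the implication
(4)$\Rightarrow$(1) is trivial, and (1)$\Rightarrow$(2) is Proposition
\ref{prop:forward} below.

For (2)$\Rightarrow$(4), let $E$ be a copy of $F$, and let $h:F\to E$ be an
isomorphism (to which the algorithm has no access). By Definition
\ref{defn:chain}, $I_s(E)=hG_s$ for every $s$. Given a finite set $U$, use
Lemma \ref{lemma:orbits} to list $G\res U$, and then Lemma
\ref{lemma:approx} to find an $s$ with $G_s\res U=G\res U$. For this $s$,
$$I_s(E)\res U=(hG_s)\res U=(hG)\res U.$$
So an $E$-oracle can list the restrictions to $U$ of the isomorphisms from
$F$ onto $E$. With that oracle, choose successively
$f_0\subseteq f_1\subseteq\cdots$ with $f_n\in(hG)\res A_n$. A choice for
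$f_{n+1}$ always exists, since $f_n$ extends to an isomorphism. The union
of the $f_n$ preserves sums and products and maps each $A_n$ bijectively
onto $A_n(E)$, so it is an $E$-computable isomorphism.
\end{proof}

\begin{prop}
\label{prop:forward}
Let $F$ be as in Theorem \ref{thm:main}. If $F$ is computably categorical,
then $B_F$ is computable.
\end{prop}
\begin{proof}
We compute a chain of cosets, starting from $C_0=G_0$. Given $C_s$, call an
index $e\leq s$ \emph{available at stage $s$} if some child of $C_s$
contains no extension of the finite function $\varphi_{e,s}$. This is
decidable. If there is an available index not used at an earlier stage,
\emph{use} the least such index $e$, by letting $C_{s+1}$ be the first child
containing no extension of $\varphi_{e,s}$. Otherwise let $C_{s+1}$ be the
first child of $C_s$.

By Lemma \ref{lemma:copy} and computable categoricity, $\bigcap_sC_s$
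contains a computable function $f=\varphi_e$. The index $e$ is then never
used. So at each stage at which $e$ is available, a smaller index is used,
and this can happen at most $e$ times. Fix $s_0\geq e$ beyond all such
stages. We claim that
\begin{equation}
\label{eq:stable}
G_s\res U=G_{s+1}\res U\qquad\text{whenever $s\geq s_0$ and
$U\subseteq\dom\varphi_{e,s}$.}
\tag{$*$}
\end{equation}
Indeed, let $g\in G_s$. Since $C_s=fG_s$, the coset $fg^{-1}G_{s+1}$ is a
child of $C_s$. Since $e$ is not available, some member $fg^{-1}k$ of this
child, with $k\in G_{s+1}$, agrees with $f$ on $U$. Cancelling $f$, we see
that $k$ agrees with $g$ on $U$. This proves \eqref{eq:stable}.

Now, given a finite set $U$, wait for an $s\geq s_0$ with
$U\subseteq\dom\varphi_{e,s}$. Then \eqref{eq:stable} applies at $s$ and at
all later stages, so $G\res U=G_s\res U$ by Lemma \ref{lemma:approx}(a), and
we can list this set by Lemma \ref{lemma:approx}(b). Taking $U=\{a\}$ gives
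the orbit of $a$.
\end{proof}

\section{Relativizing the Proof}
\label{sec:relative}

The argument for (2)$\Rightarrow$(4) can be run with an oracle for $B_F$.
For computable copies this recovers \cite[Proposition 8.1]{MS15}.

\begin{cor}
\label{cor:relative}
For every copy $E$ of $F$, some isomorphism $F\to E$ is computable from
$E\oplus B_F$. If $E$ is computable, then $B_E\equiv_T B_F$.
\end{cor}
\begin{proof}
The first claim has just been explained. For computable $E$, it gives a
$B_F$-computable isomorphism, which carries $B_F$ onto $B_E$, so
$B_E\leq_T B_F$. The splitting algorithm was needed only to list the sets
$A_s$, and by Lemma \ref{lemma:roots} we can list the sets $A_s(E)$ as well.
So the roles of $E$ and $F$ may be exchanged.
\end{proof}

Thus the degree of the orbit relation does not depend on the computable
presentation. That question is raised at the end of Section 8 of the arXiv
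version of \cite{MS15}, although the answer can also be deduced from the
results proven there.

\section{Further Remarks}
\label{sec:notes}

The proof in \cite{MS15} calls on Kronecker's splitting algorithms,
uniformly for all finitely generated subfields, and on the computation of
the automorphism groups of those subfields. It also uses the surjectivity
of endomorphisms of algebraic fields, a criterion for isomorphism by mutual
embedding, and isomorphism trees with their level functions. None of these
is needed here. In the harder direction, the original builds a field stage
by stage, distinguishes several ways in which $\varphi_e$ may fail to be an
isomorphism, verifies each of them, and finally transfers the result from
primitive generators to arbitrary elements. Here the field is supplied by
Lemma \ref{lemma:copy}, there is one test, and the verification is the
cancellation which proves \eqref{eq:stable}. Primitive elements play no
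part in that direction.

The proof also shows how little of the hypothesis matters. The sequence
$p_0,p_1,\ldots$ could be any computable sequence of nonzero polynomials
over $Q$, provided that every element of $F$ is a root of some $p_i$ and the
number of roots of $p_i$ in $F$ is computable from $i$. Moreover, once the
sets $A_s(E)$ can be listed, the equivalence of (1), (3) and (4) uses no
algebra at all. (The full orbit relation computes $G\res U$ directly, since
$G$ preserves each $A_t$.) That equivalence therefore holds as well for the
finite-branching trees under predecessor and the connected pointed graphs of
finite valence studied by Steiner \cite{S13}, whenever the structure and its
branching or valence function are computable. One takes $A_s(E)$ to be the
set of nodes at distance less than $s$ from the root or base point, and puts
the predecessor or edge relation in place of sums and products in Definition
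\ref{defn:chain}.

\begin{thebibliography}{99}

\bibitem{E77}
Yu.L.\ Ershov, Theorie der Numerierungen III,
\emph{Z.\ Math.\ Logik Grundlagen Math.} \textbf{23} (1977), 289--371.

\bibitem{F58}
R.M.\ Friedberg, Three theorems on recursive enumeration,
\emph{J.\ Symbolic Logic} \textbf{23} (1958), 309--316.

\bibitem{FS56}
A.\ Fr\"ohlich \& J.C.\ Shepherdson, Effective procedures in field theory,
\emph{Phil.\ Trans.\ Royal Soc.\ London, Ser.\ A} \textbf{248} (1956),
407--432.

\bibitem{G75}
S.S.\ Goncharov, Autostability and computable families of
constructivizations, \emph{Algebra and Logic} \textbf{14} (1975), 392--409.

\bibitem{HKMS15}
D.R.\ Hirschfeldt, K.\ Kramer, R.\ Miller \& A.\ Shlapentokh, Categoricity
properties for computable algebraic fields,
\emph{Trans.\ Amer.\ Math.\ Soc.} \textbf{367} (2015), 3981--4017.

\bibitem{L02}
S.\ Lang, \emph{Algebra}, revised third edition, Springer, 2002.

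\bibitem{MM18}
A.\ Melnikov \& A.\ Montalb\'an, Computable Polish group actions,
\emph{J.\ Symbolic Logic} \textbf{83} (2018), 443--460.

\bibitem{M09}
R.\ Miller, $\boldsymbol{d}$-computable categoricity for algebraic fields,
\emph{J.\ Symbolic Logic} \textbf{74} (2009), 1325--1351.

\bibitem{MS15}
R.\ Miller \& A.\ Shlapentokh, Computable categoricity for algebraic fields
with splitting algorithms, \emph{Trans.\ Amer.\ Math.\ Soc.} \textbf{367}
(2015), 3955--3980. Numbered references are to arXiv:1111.1205.

\bibitem{S13}
R.M.\ Steiner, Effective algebraicity,
\emph{Arch.\ Math.\ Logic} \textbf{52} (2013), 91--112.

\end{thebibliography}

\end{document}
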